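\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\par\noindent\underline{Proof of Claim:} }{\hfill$\blacksquare$\par\medskip}

\title{Boxicity of Power Graphs of Solvable and Symmetric Groups}
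\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{boxicity} $\boxi(\Gamma)$ of a graph $\Gamma$ is the least dimension in which $\Gamma$ is an intersection graph of axis-parallel boxes. The \emph{power graph} $\Pow(G)$ of a finite group $G$ joins two elements when one lies in the cyclic subgroup generated by the other.

Let $\beta(G)$ be the largest boxicity of the power graph of a cyclic subgroup of $G$. This number is given by a simple formula in the element orders. We prove that, for every finite solvable group, $\boxi(\Pow(G))$ equals $\beta(G)$ up to a factor $O(\log^2\beta(G))$. For arbitrary finite groups the same estimate holds with one more factor, which depends only on the composition factors. Some such factor is necessary. We prove that the power graphs of the symmetric and alternating groups of degree $n$ have boxicity $\Theta((n/\log n)^{2/3})$, whereas their cyclic subgroups account for only $\Theta((n/\log n)^{1/2})$.

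Chandran and Ghosh asked for the boxicity of the power graph of an arbitrary finite group, and the answer was known for nilpotent groups. Our results give it up to a polylogarithmic factor for all solvable groups, and up to a constant factor for the symmetric and alternating groups.
\end{abstract}

\section{Introduction}

We consider only finite groups and finite simple graphs. A \emph{box} in $\R^d$ is a product of $d$ closed intervals.

\begin{definition}
The \emph{boxicity} $\boxi(\Gamma)$ of a graph $\Gamma$ is the least $d\ge0$ for which the vertices can be assigned boxes in $\R^d$ so that two distinct vertices are adjacent exactly when their boxes meet.
\end{definition}

This parameter goes back to Roberts~\cite{Roberts}. For comparability graphs it is tied to poset dimension. Adiga, Bhowmick and Chandran~\cite{ABC} proved that the comparability graph of a poset of dimension $r$, whose longest chain has $h+1$ elements, has boxicity at most $rh$, and at least $r/2$ if it is not complete. The dimension of divisibility orders has been studied by Lewis and Souza~\cite{LS}, by Souza and Versteegen~\cite{SV} and by Haiman~\cite{Haiman}.

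The \emph{power graph} $\Pow(G)$ of a group $G$, introduced in~\cite{CGSen}, has vertex set $G$. Distinct elements $g$ and $g'$ are adjacent when $g\in\langle g'\rangle$ or $g'\in\langle g\rangle$. Chandran and Ghosh~\cite{CG} estimated its boxicity for cyclic groups and asked what happens for an arbitrary finite group. Chandran, Ghosh and Sahoo~\cite{CGS} then found the exact value for every nilpotent group. To state their result for cyclic groups, write $E(m)$ for the sum, and $M(m)$ for the maximum, of the exponents in the prime factorisation of $m$, with $E(1)=M(1)=0$.

\begin{theorem}[\cite{CGS}]\label{thm:cyclic}
For every positive integer $m$, $\boxi(\Pow(\Z_m))=E(m)-M(m)$.
\end{theorem}

The power graph of a subgroup is an induced subgraph. Hence
\begin{equation}\label{eq:beta}
 \boxi(\Pow(G))\ \ge\ \beta(G):=\max_{g\in G}\bigl(E(o(g))-M(o(g))\bigr),
\end{equation}
where $o(g)$ is the order of $g$. For nilpotent $G$, the formula of~\cite{CGS} gives a value between $\beta(G)$ and $2\beta(G)+1$. Its proof rests on the fact that the cyclic subgroups of a nilpotent group form a product of trees, one for each prime. This product structure is lost as soon as Sylow subgroups fail to commute. In this paper we ask how far \eqref{eq:beta} is from the truth in that situation.

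\subsection{Our Results}

\subsubsection{Boxicity of the power graph of a solvable group}

Our first result says that the cyclic subgroups of a solvable group determine its boxicity up to a polylogarithmic factor. The general form of the result uses the following parameter.

\begin{definition}\label{def:rho}
For a finite simple group $S$, let $\rho(S)$ be the least number of nilpotent Hall subgroups of $S$ such that every prime divisor of $|S|$ divides the order of one of them. For a nontrivial finite group $G$, let $\rho(G)$ be the maximum of $\rho(S)$ over the composition factors $S$ of $G$.
\end{definition}

\begin{theorem}\label{thm:solvable}
There is an absolute constant $C$ for which the following hold. Let $G$ be a nontrivial finite group and let $\beta=\beta(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is solvable, then $\beta\le\boxi(\Pow(G))\le C(\beta+1)\log^2(\beta+2)$.
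\item In general, $\beta\le\boxi(\Pow(G))\le C\rho(G)(\beta+1)\log^2(\beta+2)$.
\end{enumerate}
\end{theorem}

Solvable groups have $\rho(G)=1$, so (ii) contains (i). Sylow subgroups show that $\rho(S)$ is at most the number of primes dividing $|S|$. For groups of Lie type, the Sylow theory of tori of Brou\'e and Malle~\cite{BM} bounds $\rho(S)$ in terms of the rank alone; we do not use this in any proof. By the classification of finite simple groups, the estimate in (i) can therefore fail only in the presence of alternating or classical composition factors of large degree.

\subsubsection{Boxicity of the power graph of a symmetric group}

Our second result shows that the estimate does fail for such groups, and gives the correct order of magnitude.

\begin{theorem}\label{thm:symmetric}
Both $\boxi(\Pow(A_n))$ and $\boxi(\Pow(S_n))$ are $\Theta\bigl((n/\log n)^{2/3}\bigr)$.
\end{theorem}

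Thus $\Theta((n/\log n)^{2/3})$ is also the largest boxicity of the power graph of a permutation group of degree $n$. On the other hand, $\beta(S_n)=\Theta((n/\log n)^{1/2})$ (Remark~\ref{rem:betaSn}). So the boxicity of $\Pow(S_n)$ has order $\beta(S_n)^{4/3}$. By Theorem~\ref{thm:solvable}, it is polynomially larger than the boxicity for any solvable subgroup of $S_n$.

These results do not settle the question of Chandran and Ghosh completely. We do not know whether the logarithms in Theorem~\ref{thm:solvable} are needed; they can be dropped when the Fitting height is bounded (Remark~\ref{rem:fitting}). Over all finite groups, the best exponent $c$ in $\boxi(\Pow(G))\le\beta(G)^{c+o(1)}$ lies between $4/3$ and $2$ (Remark~\ref{rem:general}), and we do not determine it.

\medskip
\noindent\textit{Overview of the methods used:} The constructions in~\cite{CG,CGS} spend one interval graph on each prime power. For a solvable group, Keller's linear bound on the number of primes reduces the cost of this approach to $O(\beta^2)$. However, a single element order is divisible by only $O(\beta)$ of the relevant prime powers. We let different primes share interval graphs, and the graphs that a prime uses depend on the group element. The assignment comes from the conflict resolution scheme of Koml\'os and Greenberg~\cite{KG}. The difficulty is that the two elements of a nonadjacent pair may assign different graphs to the same prime. We show that this disagreement can itself be used to separate the pair. As a by-product, the product bound $rh$ of~\cite{ABC} becomes $O((r+h)\log^2(r+h))$ for divisor graphs involving $r$ primes and at most $h$ prime factors per vertex (Corollary~\ref{cor:divisor}). Cover-free families also enter our construction, as they do in~\cite{LS,SV}.

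For the lower bound we adapt a counting argument of Dushnik~\cite{Dushnik}. That argument needs to combine extreme elements of different linear orders. In $S_n$ these elements are cycles, which need not commute. We replace them by the best cycles supported on random sets, and use the Harris inequality to find cycles that lie below these in all the orders at once.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects notation and quoted results. Section~\ref{sec:tools} supplies the set families for the upper bounds and the obstruction for the lower bound. Section~\ref{sec:posets} contains the construction that shares interval graphs. Section~\ref{sec:groups} applies these tools to power graphs and proves Theorems~\ref{thm:solvable} and~\ref{thm:symmetric}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions on Posets}

Let $P$ be a finite poset. A real function $f$ on $P$ is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$. A set-valued map is \emph{monotone} if the same holds with inclusion. A \emph{linear extension} is an injective monotone function $\lambda\colon P\to\R$. A set $U\subseteq P$ is an \emph{up-set} if $x\in U$ and $x\le y$ imply $y\in U$. We write $\Comp(P)$ for the comparability graph of $P$, and $[n]$ for $\{1,\dots,n\}$.

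\subsection{Basics on Group Theory and Power Graphs}

Let $\pi(m)$ be the set of prime divisors of $m$, and put $\pi(H)=\pi(|H|)$ for a group $H$. Let $\sigma(G)$ be the maximum of $|\pi(o(g))|$ over $g\in G$. Since $E(m)-M(m)\ge|\pi(m)|-1$, we have
\begin{equation}\label{eq:sigma}
 \sigma(G)\le\beta(G)+1.
\end{equation}
Let $\C(G)$ be the poset of cyclic subgroups of $G$ under inclusion. Generators of the same cyclic subgroup can be given the same box, which yields the following lemma.

\begin{lemma}[\cite{CG,CGS}]\label{lem:reduction}
$\boxi(\Pow(G))=\boxi(\Comp(\C(G)))$.
\end{lemma}

We quote two theorems on finite groups. In the first one, $c_0=5$ is admissible by~\cite{BKT}.

\begin{theorem}[Keller~\cite{Keller}]\label{thm:keller}
There is an absolute constant $c_0$ such that $|\pi(H)|\le c_0\,\sigma(H)$ for every finite solvable group $H$.
\end{theorem}

\begin{theorem}[Wielandt~\cite{Wielandt}]\label{thm:wielandt}
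If $H$ is a nilpotent Hall subgroup of a finite group $N$, then every subgroup of $N$ of order $|H|$ is conjugate to $H$.
\end{theorem}

\subsection{Basics on Boxicity}

A \emph{coordinate} on a poset $P$ assigns a closed interval to each element so that comparable elements receive intersecting intervals. It \emph{separates} two elements if their intervals are disjoint. Taking products of intervals, we see that $\boxi(\Comp(P))\le d$ if some $d$ coordinates together separate all incomparable pairs.

\section{The Probabilistic Tools}\label{sec:tools}

\subsection{Families That Isolate Elements}

We say that a set $Y$ \emph{isolates} $p$ from a set $S$ if $p\in Y$ and $Y\cap S\subseteq\{p\}$. The two lemmas below are known. We include their short proofs.

\begin{lemma}[Kautz and Singleton~\cite{KS}]\label{lem:polynomials}
Let $k,t\ge1$, let $q>kt$ be prime, and let $|\Pi|\le q^{t+1}$. There is a family of at most $q^2$ subsets of $\Pi$ such that, for every $p\in\Pi$ and every $S\subseteq\Pi$ with $|S|\le k$, some member isolates $p$ from $S$.
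\end{lemma}

\begin{proof}
Assign distinct polynomials $f_p$ of degree at most $t$ over $\mathbb F_q$ to the elements of $\Pi$. Take the sets $Y_{a,b}=\{p:f_p(a)=b\}$ for $a,b\in\mathbb F_q$. There are at most $kt<q$ points at which $f_p$ agrees with some $f_{p'}$, $p'\in S\setminus\{p\}$. If $a$ is not one of them, then $Y_{a,f_p(a)}$ isolates $p$ from $S$.
\end{proof}

Far fewer sets are needed if only half of the elements have to be isolated.

\begin{lemma}[cf.\ Koml\'os and Greenberg~\cite{KG}]\label{lem:selector}
Let $|\Pi|=r\ge1$ and let $s\ge1$ be an integer. There is a family $\mathcal F$ of at most $7s\ln(3r)$ subsets of $\Pi$ with the following property. If $S\subseteq\Pi$ and $|S|\le s$, then all but at most $s/2$ elements of $S$ are isolated from $S$ by a member of $\mathcal F$.
\end{lemma}

\begin{proof}
Choose $t=\lceil6s\ln(3r)\rceil$ independent random sets, each containing each element independently with probability $1/s$. Fix $T\subseteq S$ with $|S|\le s$ and $|T|>s/2$. One random set isolates some element of $T$ from $S$ with probability
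\[
 \frac{|T|}{s}\Bigl(1-\frac1s\Bigr)^{|S|-1}>\frac1{2e}>\frac16 .
\]
There are at most $(2r+1)^s\le(3r)^s$ pairs $(S,T)$. So the probability that all $t$ sets fail for some pair is less than $(3r)^se^{-t/6}\le1$.
\end{proof}

\subsection{An Obstruction from Disjoint Sets}

We use the following form of the Harris inequality.

\begin{theorem}[Harris~\cite{Harris}]\label{thm:harris}
Let $W$ be a random subset of $[n]$ that contains different points independently. If $\varphi$ and $\psi$ are decreasing functions of $W$, then $\E[\varphi\psi]\ge\E[\varphi]\E[\psi]$. If one is decreasing and the other is increasing, the reverse inequality holds.
\end{theorem}

The next proposition is our tool for the lower bound. In the application, its sets will be supports of cycles.

\begin{proposition}\label{prop:obstruction}
Let $k\ge5$ and $n\ge64k^3$. Let $\mathcal P$ be a set of $2k^2$ positive integers, none exceeding $n/(16k)$, and put $\mathcal V=\{X\subseteq[n]:|X|\in\mathcal P\}$. For any functions $f_1,\dots,f_{k^2}\colon\mathcal V\to\R$, there are $X\in\mathcal V$ and $\tau\subseteq\mathcal V\setminus\{X\}$ such that
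\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\tau|\ge2$, and the members of $\tau$ are pairwise disjoint and have distinct sizes;
\item for every $i$, some $Z\in\tau$ satisfies $f_i(Z)\ge f_i(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=8k$. Place each point of $[n]$, independently and uniformly, in one of $m$ parts $W_1,\dots,W_m$. Each part is distributed as the random set $W$ that contains each point independently with probability $1/m$. The Chernoff bound gives
\begin{equation}\label{eq:chernoff}
 \Pr\bigl[|W|<n/(16k)\bigr]\le e^{-n/(64k)}\le e^{-k^2}.
\end{equation}
For $i\in[k^2]$ and $p\in\mathcal P$, define
\[
 b_{i,p}(W)=\max\{f_i(X):X\subseteq W,\ |X|=p\},
\]
where $\max\emptyset=-\infty$. This is an increasing function of $W$. Let $\theta_{i,p}$ be the largest real number with $\Pr[b_{i,p}(W)\ge\theta_{i,p}]\ge1/2$; it exists by \eqref{eq:chernoff}. By maximality, we also have $\Pr[b_{i,p}(W)\le\theta_{i,p}]\ge1/2$. Call a set $X$ of size $p$ \emph{low} if $f_i(X)\le\theta_{i,p}$ for every $i$.

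\begin{claim}\label{claim:low}
For each $p\in\mathcal P$, the probability that $W$ contains no low set of size $p$ is at most $(2/e)^{k^2}$.
\end{claim}

\begin{claimproof}
Let $\mathcal B$ be the event in question. Let $\mathcal D$ be the event that $b_{i,p}(W)\le\theta_{i,p}$ for every $i$. It is an intersection of $k^2$ decreasing events, each of probability at least $1/2$. So $\Pr[\mathcal D]\ge2^{-k^2}$ by Theorem~\ref{thm:harris}. When $\mathcal D$ holds, every $p$-subset of $W$ is low, and hence $\mathcal B\cap\mathcal D$ forces $|W|<p$. The event $\mathcal B$ is also decreasing. Therefore
\[
 2^{-k^2}\Pr[\mathcal B]\le\Pr[\mathcal B\cap\mathcal D]\le e^{-k^2}
\]
by Theorem~\ref{thm:harris} and \eqref{eq:chernoff}.
\end{claimproof}

\begin{claim}\label{claim:high}
Fix $i$ and $p$. With probability at least $1-0.9^{m}$, more than $2k$ of the parts $W_s$ satisfy $b_{i,p}(W_s)\ge\theta_{i,p}$.
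\end{claim}

\begin{claimproof}
Say that $W_s$ \emph{fails} if $b_{i,p}(W_s)<\theta_{i,p}$. This is a decreasing event in $W_s$, of probability at most $1/2$. We first show that, for $T\subseteq[m]$, all the parts indexed by $T$ fail with probability at most $2^{-|T|}$.

Fix $s\in T$. We can generate the partition by choosing $W_s$, then independently distributing all $n$ points uniformly among the other $m-1$ parts, and finally deleting the points of $W_s$ from those parts. Hence the conditional probability, given $W_s$, that all other parts indexed by $T$ fail is an increasing function of $W_s$. By Theorem~\ref{thm:harris}, it is negatively correlated with the failure of $W_s$. Induction on $|T|$ gives the stated bound.

Let $N$ be the number of failing parts. Then $\E[2^N]\le\sum_{T\subseteq[m]}2^{-|T|}=(3/2)^m$. By Markov's inequality, $\Pr[N\ge3m/4]\le(3\cdot2^{-7/4})^m\le0.9^m$. Since $m/4=2k$, the claim follows.
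\end{claimproof}

We now reserve one size for each function. For $i=1,\dots,k^2$ in turn, let $p_i$ maximise $\theta_{i,p}$ over $p\in\mathcal P\setminus\{p_1,\dots,p_{i-1}\}$. Let $q_1,\dots,q_k$ be distinct elements of $\mathcal P$ that were not chosen. Then
\begin{equation}\label{eq:reserve}
 \theta_{i,q_s}\le\theta_{i,p_i}\qquad(i\in[k^2],\ s\in[k]).
\end{equation}
For $k\ge5$ we have $k(2/e)^{k^2}+k^2\,0.9^{8k}<1$. By the two claims, we may fix a partition with the following properties:
\begin{itemize}
\item for every $s\in[k]$, the part $W_s$ contains a low set $X_s$ of size $q_s$;
\item for every $i$, more than $k$ of the parts $W_{k+1},\dots,W_m$ contain a set $Z$ of size $p_i$ with $f_i(Z)\ge\theta_{i,p_i}$.
\end{itemize}

Say that $i$ \emph{favours} $X_s$ if $f_i(X_s)>f_i(X_t)$ for all $t\in[k]\setminus\{s\}$. Each of the $k^2$ indices favours at most one set. So some $X=X_s$ is favoured by at most $k$ indices. For these indices $i$, greedily choose sets $Z_i$ as in the second property, lying in different parts. By \eqref{eq:reserve},
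\[
 f_i(Z_i)\ge\theta_{i,p_i}\ge\theta_{i,q_s}\ge f_i(X).
\]
Let $\tau$ consist of the sets $Z_i$ and the sets $X_t$ with $t\ne s$. Its members lie in different parts. Their sizes are distinct and differ from $|X|$. If $i$ favours $X$, then $Z_i$ witnesses (b). Otherwise one of the $X_t$ does.
\end{proof}

\section{The Boxicity of Comparability Graphs of Posets of Vectors}\label{sec:posets}

\subsection{Building and merging coordinates}

Our basic coordinate has the same form as the one used in~\cite{CGS} to add a chain factor. We state it for an arbitrary up-set and an arbitrary monotone function, because we will use it in two different ways.

\begin{lemma}\label{lem:threshold}
Let $U$ be an up-set of a finite poset $P$, and let $f\colon P\to\R$ be monotone. There is a coordinate $I(U,f)$ that separates $a$ from $b$ whenever $a\notin U$, $b\in U$ and $f(a)>f(b)$.
\end{lemma}

\begin{proof}
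Choose $R\ge\max|f|$. Give $a\notin U$ the interval $[f(a),R]$, and give $b\in U$ the interval $[-R,f(b)]$. Two intervals of the same kind meet. If $a\notin U$ and $b\in U$ are comparable, then $a\le b$, so $f(a)\le f(b)$ and the intervals meet. If $f(a)>f(b)$, they are disjoint.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $S$ be a monotone map from $P$ to the subsets of a finite set $\Pi$, and let $Y\subseteq\Pi$. For each $p\in Y$, let $I_p$ be a coordinate on $P$. There is a single coordinate that separates $x$ from $y$ whenever, for some $p$,
\[
 S(x)\cap Y=S(y)\cap Y=\{p\}\quad\text{and}\quad I_p\text{ separates $x$ from $y$.}
\]
\end{lemma}

\begin{proof}
Put $P_p=\{x:S(x)\cap Y=\{p\}\}$. These sets are disjoint. Since $S$ is monotone, elements of different sets $P_p$ are incomparable. On $P_p$ use a translate of $I_p$. Give every remaining element an interval containing all the intervals used so far.
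\end{proof}

We call this coordinate the \emph{merge} of the $I_p$, $p\in Y$, \emph{along} $S$.

\subsection{Sharing coordinates between indices}

Throughout this subsection, $P$ is a finite poset with a linear extension $\lambda$, and $\Pi$ is a set of $r\ge1$ indices. For each $p\in\Pi$ we are given a monotone function $v_p\colon P\to\Z_{\ge0}$, and
\[
 \sum_{p\in\Pi}v_p(x)\le h\qquad(x\in P)
\]
for some integer $h\ge1$. Put $S(x)=\{p:v_p(x)\ge1\}$. Let $\Y$ be a family of subsets of $\Pi$ such that, for all $p\in\Pi$ and $y\in P$, some member of $\Y$ isolates $p$ from $S(y)$. The $r$ singletons always form such a family.

Call $(x,y)$ a \emph{reversal} if $\lambda(x)<\lambda(y)$, $S(x)\subseteq S(y)$, and $v_p(x)>v_p(y)$ for some $p$. In that case $v_p(y)\ge1$, and the pair is separated by
\begin{equation}\label{eq:direct}
 J_{p,k}=I\bigl(\{z:v_p(z)\ge k\},\lambda\bigr),\qquad k=v_p(y)+1.
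\end{equation}
There can be about $rh$ coordinates $J_{p,k}$. The next proposition shows that far fewer are enough.

\begin{proposition}\label{prop:sharing}
Put $L=1+\lfloor\log_2h\rfloor$. All reversals can be separated by at most $14hL\ln(3r)+L^2|\Y|$ coordinates.
\end{proposition}

\begin{proof}
For a reversal $(x,y)$, choose $p$ with $v_p(x)>v_p(y)$ so that $v_p(y)$ is as small as possible. The \emph{scale} of the reversal is the power of two $K$ with $K\le v_p(y)<2K$. There are at most $L$ scales. We fix one scale $K\le h$ and separate all reversals of that scale.

\medskip
\noindent\emph{A nested sequence of sets.} Put $s_i=\lfloor h/(2^iK)\rfloor$, and let $t$ be the first index with $s_t=0$. Then $t\le L$. For $0\le i<t$, let $\mathcal F_i$ be the family given by Lemma~\ref{lem:selector} for $s=s_i$. For $z\in P$, define
\begin{align*}
 S_0(z)&=\{q\in\Pi:v_q(z)\ge K\},\\
 S_{i+1}(z)&=\{q\in S_i(z):\text{no member of $\mathcal F_i$ isolates $q$ from $S_i(z)$}\}.
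\end{align*}
We have $|S_0(z)|\le s_0$. Lemma~\ref{lem:selector} and induction give $|S_i(z)|\le s_i$ for all $i$, so $S_t(z)=\emptyset$. A set that isolates $q$ from a given set also isolates $q$ from its subsets. Hence, for any two elements $z,z'$, comparable or not,
\begin{equation}\label{eq:nested}
 S_0(z)\subseteq S_0(z')\quad\Longrightarrow\quad S_i(z)\subseteq S_i(z')\text{ for all }i.
\end{equation}
In particular, each map $S_i$ is monotone.

\medskip
\noindent\emph{The coordinates.} For each $i$ with $0\le i<t$, take the following.
\begin{enumerate}[label=(\Alph*)]
\item For every $F\in\mathcal F_i$ and every integer $k$ with $K<k\le2K$, the merge along $S_i$ of the coordinates $J_{q,k}$, $q\in F$.
\item For every $Y\in\Y$, the merge along $S$ of the coordinates
\[
 I\bigl(\{z:q\in S_{i+1}(z)\},\,v_q\bigr),\qquad q\in Y.
\]
\end{enumerate}
The sets in (B) are up-sets because $S_{i+1}$ is monotone. The number of coordinates of type (A) is at most
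\[
 K\sum_{i<t}7s_i\ln(3r)\le14h\ln(3r),
\]
and there are at most $L|\Y|$ of type (B). Summing over the scales gives the stated total.

\medskip
\noindent\emph{Separation.} Let $(x,y)$ be a reversal of scale $K$, with its chosen index $p$. We first check that $S_0(x)\subseteq S_0(y)$. Suppose that $v_q(x)\ge K$. If $v_q(y)\ge v_q(x)$, then $q\in S_0(y)$. If $v_q(y)<v_q(x)$, the choice of $p$ gives $v_q(y)\ge v_p(y)\ge K$, so again $q\in S_0(y)$. By \eqref{eq:nested}, we have $S_i(x)\subseteq S_i(y)$ for all $i$.

Now $p\in S_0(x)$ and $S_t(x)=\emptyset$. Choose $i<t$ with $p\in S_i(x)\setminus S_{i+1}(x)$. Then $p\in S_i(y)$, and there are two cases.

\smallskip
\noindent\emph{Case 1: $p\notin S_{i+1}(y)$.} Some $F\in\mathcal F_i$ isolates $p$ from $S_i(y)$, so
\[
 S_i(x)\cap F=S_i(y)\cap F=\{p\}.
\]
The integer $k=v_p(y)+1$ satisfies $K<k\le2K$, and $J_{p,k}$ separates $x$ from $y$. By Lemma~\ref{lem:merge}, so does the coordinate of type (A) given by $i$, $F$ and $k$.

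\smallskip
\noindent\emph{Case 2: $p\in S_{i+1}(y)$.} The up-set $U=\{z:p\in S_{i+1}(z)\}$ contains $y$ but not $x$, and $v_p(x)>v_p(y)$. So $I(U,v_p)$ separates $x$ from $y$. Choose $Y\in\Y$ isolating $p$ from $S(y)$. Since $p\in S(x)\subseteq S(y)$, we have $S(x)\cap Y=S(y)\cap Y=\{p\}$. By Lemma~\ref{lem:merge}, the coordinate of type (B) given by $i$ and $Y$ separates the pair.
\end{proof}

\begin{corollary}\label{cor:divisor}
Let $D$ be a set of positive integers, ordered by divisibility. Suppose that $r\ge1$ primes occur in their factorisations, and that $E(m)\le h$ for all $m\in D$. Then $\boxi(\Comp(D))=O((r+h)\log^2(r+h))$.
\end{corollary}

\begin{proof}
Let $v_p(m)$ be the exponent of $p$ in $m$, let $\lambda(m)=m$, and let $\Y$ consist of the singletons. An incomparable pair, listed in increasing order, is either a reversal or is separated by one of the $r$ coordinates $J_{p,1}$. Apply Proposition~\ref{prop:sharing}.
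\end{proof}

\section{The Boxicity of Power Graphs Beyond Nilpotent Groups}\label{sec:groups}

We first prove an upper bound that holds for every finite group and depends only on its element orders. We then specialise it to solvable groups and to symmetric groups.

\subsection{An Upper Bound for Arbitrary Finite Groups}

\begin{definition}
A family $\Y$ of subsets of $\pi(G)$ is \emph{isolating} for $G$ if, for every $p\in\pi(G)$ and every $g\in G$, some member of $\Y$ isolates $p$ from $\pi(o(g))$. We write $\kappa(G)$ for the least size of an isolating family.
\end{definition}

The singletons show that $\kappa(G)\le|\pi(G)|$.

\begin{theorem}\label{thm:upper}
Let $G$ be a nontrivial finite group of exponent $\prod_pp^{e_p}$. Put $\beta=\beta(G)$, $\kappa=\kappa(G)$, $r=|\pi(G)|$ and $L=1+\lfloor\log_2(2\beta+1)\rfloor$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\boxi(\Pow(G))\le2\kappa+\sum_{p\in\pi(G)}\min\{e_p-1,\beta\}$;
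\item $\boxi(\Pow(G))\le(L^2+2)\kappa+14(2\beta+1)L\ln(3r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, we may work in $P=\C(G)$. For $x\in P$, let $x_p$ be its Sylow $p$-subgroup. Write $|x_p|=p^{w_p(x)}$, and put
\[
 v_p(x)=\min\{w_p(x),\beta+1\}.
\]
These functions are monotone, and $\{p:v_p(x)\ge1\}=\pi(x)$. After a largest exponent of $|x|$ is removed, the remaining exponents sum to at most $\beta$. Hence $\sum_pv_p(x)\le2\beta+1$.

List the elements of $P$ in increasing order of $M(|x|)$. Break ties by increasing $|x|$, and then arbitrarily. The position $\lambda(x)$ in this list is a linear extension. Fix an isolating family $\Y$ of size $\kappa$. Let $x,y$ be incomparable, with $\lambda(x)<\lambda(y)$.

\medskip
\noindent\emph{Case 1: $\pi(x)\not\subseteq\pi(y)$.} Take $p\in\pi(x)\setminus\pi(y)$, and let $Y\in\Y$ isolate $p$ from $\pi(y)$. The up-set $U_Y=\{z:\pi(z)\cap Y\ne\emptyset\}$ contains $x$ but not $y$. So $I(U_Y,\lambda)$ separates the pair. This case needs $\kappa$ coordinates.

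\medskip
\noindent\emph{Case 2: $|x|$ divides $|y|$.} As $x$ is generated by its Sylow subgroups, there is a prime $p\in\pi(x)$ with $x_p\not\le y_p$. Since $|x_p|\le|y_p|$, these two subgroups are incomparable.

For each prime $q$, the cyclic $q$-subgroups of $G$ form a rooted tree, because a nontrivial cyclic $q$-group has exactly one maximal subgroup. As in~\cite{CGS}, number the leaves in depth-first order, and give each node the smallest interval containing the numbers of the leaves that contain it. Two such intervals meet exactly when the nodes are comparable. Giving $z\in P$ the interval of $z_q$ defines a coordinate $T_q$, and $T_p$ separates $x$ from $y$.

For each $Y\in\Y$, take the merge of the $T_q$, $q\in Y$, along the map $z\mapsto\pi(z)$. If $Y$ isolates $p$ from $\pi(y)$, then $\pi(x)\cap Y=\pi(y)\cap Y=\{p\}$, and this merge separates the pair. This case also needs $\kappa$ coordinates.

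\medskip
\noindent\emph{Case 3: $\pi(x)\subseteq\pi(y)$, and $w_p(x)>w_p(y)$ for some $p$.} The choice of $\lambda$ gives
\[
 w_p(y)<w_p(x)\le M(|x|)\le M(|y|).
\]
So $w_p(y)$ is not a largest exponent of $|y|$, and therefore $w_p(y)\le\beta$. It follows that $v_p(x)>v_p(y)$, and $(x,y)$ is a reversal.

For (i), use the coordinates $J_{p,k}$ of \eqref{eq:direct} with $2\le k\le\min\{e_p,\beta+1\}$. For (ii), use Proposition~\ref{prop:sharing} with $h=2\beta+1$.
\end{proof}

\subsection{Solvable Groups and the Role of the Composition Factors}

To apply Theorem~\ref{thm:upper}, we need to bound the number of primes. The following lemma reduces this to the solvable case by a standard Frattini argument. See Moret\'o~\cite{Moreto} for the first polynomial bound on $|\pi(G)|$ in terms of $\sigma(G)$ that holds for all finite groups.

\begin{lemma}\label{lem:primes}
Every nontrivial finite group $G$ satisfies $|\pi(G)|\le c_0\,\rho(G)\,\sigma(G)$.
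\end{lemma}

\begin{proof}
Fix a chief series of $G$.

\begin{claim}
Choose one nilpotent Hall subgroup in each factor of the series. Then $G$ has a solvable subgroup whose order is divisible by the order of every chosen subgroup.
\end{claim}

\begin{claimproof}
We use induction on the length of the series, the case of the trivial group being clear. Let $N$ be the smallest nontrivial term, and let $H\le N$ be its chosen subgroup. Let $K/N$ be a solvable subgroup of $G/N$ that works for the remaining factors. By Theorem~\ref{thm:wielandt}, every $K$-conjugate of $H$ is an $N$-conjugate of $H$. Hence $K=N\,N_K(H)$.

Choose a minimal subgroup $Q\le N_K(H)$ with $NQ=K$. Every maximal subgroup of $Q$ contains $Q\cap N$, since otherwise it would contradict the minimality of $Q$. So $Q\cap N$ lies in the Frattini subgroup of $Q$ and is nilpotent. As $Q/(Q\cap N)\cong K/N$, the group $Q$ is solvable. Since $Q$ normalises $H$, the product $HQ$ is a solvable subgroup. Its order is divisible by both $|H|$ and $|K/N|$.
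\end{claimproof}

Each chief factor is a direct power of a composition factor. So its primes are covered by a list of $\rho(G)$ nilpotent Hall subgroups, with repetitions allowed. For each $j\le\rho(G)$, apply the claim to the $j$th members of these lists. We obtain $\rho(G)$ solvable subgroups of $G$ whose orders together involve every prime in $\pi(G)$. By Theorem~\ref{thm:keller}, each involves at most $c_0\sigma(G)$ primes.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:solvable}.} The lower bound is \eqref{eq:beta}. By Lemma~\ref{lem:primes} and \eqref{eq:sigma},
\[
 \kappa(G)\le r=|\pi(G)|\le c_0\,\rho(G)(\beta+1).
\]
In Theorem~\ref{thm:upper}(ii) we have $L=O(\log(\beta+2))$ and $\ln(3r)=O(\rho(G)\log(\beta+2))$. This gives part (ii). Part (i) is the case $\rho(G)=1$.\hfill$\square$

\begin{remark}\label{rem:fitting}
Suppose that $G$ has a normal series with $f$ nilpotent factors. The exponent of each factor divides an element order of $G$, and the exponent of $G$ divides the product of these $f$ numbers. Hence $\sum_p\min\{e_p,\beta+1\}\le f(2\beta+1)$. Theorem~\ref{thm:upper}(i) then gives $\boxi(\Pow(G))=O(f(\beta+1))$.
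\end{remark}

\subsection{Symmetric and Alternating Groups}

We use the elementary fact that, if $\prod_pp^{a_p}$ with all $a_p\ge1$ is the order of a permutation of $[n]$, then
\begin{equation}\label{eq:orders}
 \sum_pp^{a_p}\le n.
\end{equation}

\begin{lemma}\label{lem:Sn-upper}
$\boxi(\Pow(S_n))=O\bigl((n/\log n)^{2/3}\bigr)$.
\end{lemma}

\begin{proof}
Let $n$ be large. Put $\ell=n^{2/3}(\ln n)^{1/3}$ and $k=\lfloor n/\ell\rfloor=\lfloor(n/\ln n)^{1/3}\rfloor$. By \eqref{eq:orders}, an element order has at most $k$ prime divisors larger than $\ell$. Choose a prime $q$ with $3k<q\le6k$. Then $q^4\ge n$, so Lemma~\ref{lem:polynomials} with $t=3$ applies to the set of primes in $(\ell,n]$. Add to the resulting family the singletons $\{p\}$ for all primes $p\le\ell$. This gives an isolating family for $S_n$, and the prime number theorem yields
\[
 \kappa(S_n)\le36k^2+O(\ell/\log\ell)=O\bigl((n/\log n)^{2/3}\bigr).
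\]
The sum $\sum_p(e_p-1)$ counts the prime powers $p^a\le n$ with $a\ge2$, so it is at most $\sqrt n\log_2n$. Now apply Theorem~\ref{thm:upper}(i).
\end{proof}

\begin{lemma}\label{lem:An-lower}
$\boxi(\Pow(A_n))\ge\bigl(\tfrac1{32}-o(1)\bigr)(n/\ln n)^{2/3}$.
\end{lemma}

\begin{proof}
Let $n$ be large and put $k=\lfloor\frac14(n/\ln n)^{1/3}\rfloor$. Then $n\ge64k^3\ln n$, so $n/(16k)\ge4k^2\ln n$. By the prime number theorem, there is a set $\mathcal P$ of $2k^2$ odd primes, none exceeding $n/(16k)$. For each $X\subseteq[n]$ with $|X|\in\mathcal P$, fix a cycle $c_X$ with support $X$. It has odd length, so it lies in $A_n$.

Suppose that $\Pow(A_n)$ has a representation by boxes in $\R^d$ with $2d\le k^2$. Let $[l_j(g),u_j(g)]$ be the $j$th side of the box of $g$. Apply Proposition~\ref{prop:obstruction} to the $2d$ functions
\[
 X\mapsto l_j(c_X)\quad\text{and}\quad X\mapsto-u_j(c_X),\qquad j\in[d],
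\]
padded with constant functions. Let $X$ and $\tau$ be the result, and put $g=\prod_{Z\in\tau}c_Z$.

The factors of $g$ are disjoint cycles of distinct prime lengths. So each $c_Z$ is a power of $g$, and the support of every element of prime order in $\langle g\rangle$ belongs to $\tau$. As $X\notin\tau$, the cycle $c_X$ is not a power of $g$. As $|\tau|\ge2$, the order of $g$ is composite, so $g$ is not a power of $c_X$. Thus the boxes of $g$ and $c_X$ are disjoint. For some $j$, either $l_j(c_X)>u_j(g)$ or $u_j(c_X)<l_j(g)$.

The box of every $c_Z$, $Z\in\tau$, meets the box of $g$. In the first case this gives $l_j(c_Z)\le u_j(g)<l_j(c_X)$ for all $Z\in\tau$. In the second case it gives $-u_j(c_Z)\le-l_j(g)<-u_j(c_X)$ for all $Z\in\tau$. Both contradict Proposition~\ref{prop:obstruction}(b). Hence $\boxi(\Pow(A_n))>k^2/2$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:symmetric}.} The graph $\Pow(A_n)$ is an induced subgraph of $\Pow(S_n)$. Combine Lemmas~\ref{lem:Sn-upper} and~\ref{lem:An-lower}.\hfill$\square$

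\begin{remark}\label{rem:betaSn}
An element order $m$ of $S_n$ is divisible by exactly $E(m)$ prime powers greater than $1$. By \eqref{eq:orders}, their sum is at most $2n$. The sum of the first $t$ prime powers and the sum of the first $t$ odd primes both have order $t^2\log t$. The first estimate gives $E(m)=O(\sqrt{n/\log n})$. The second shows that a product of disjoint cycles of distinct odd prime lengths attains this order of magnitude. So $\beta(A_n)$ and $\beta(S_n)$ are both $\Theta(\sqrt{n/\log n})$. By Theorem~\ref{thm:solvable}, the power graph of every solvable subgroup of $S_n$ has boxicity $O(n^{1/2}\log^{3/2}n)$.
\end{remark}

\begin{remark}\label{rem:general}
Moret\'o's theorem~\cite{Moreto} implies that $|\pi(G)|=O(\sigma(G)^5)$ for every finite group. Lemma~\ref{lem:polynomials} with $t=4$ then gives $\kappa(G)=O(\sigma(G)^2)$. By Theorem~\ref{thm:upper}(ii), we have $\boxi(\Pow(G))=O((\beta+1)^2\log^2(\beta+2))$ for all $G$. Theorem~\ref{thm:symmetric} shows that the exponent $2$ cannot be replaced by any number below $4/3$.
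\end{remark}

\end{document}
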